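# Sharp error bounds for data-driven localized waves and parameter discovery in the massive Thirring model via extended physics-informed neural networks with interface zones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Song, Zhou and Yan trained extended physics-informed neural networks (XPINNs) with interface zones on solitons, breathers and rogue waves of the massive Thirring (MT) model, and observed small errors. We prove an error bound for this method and determine its optimal constant at large charge. Let $Q$ be the incoming charge and $\tau^2$ the area of the computational rectangle. For a suitably weighted loss, the error is at most the square root of the loss times an explicit factor. The bound holds for all networks, any number of subdomains and any zone widths. Up to polynomial terms, and as the loss tends to zero, the factor is at most $\exp(5\sqrt{(Q+1)\tau})$, and at most $\exp(2\sqrt{2Q\tau})$ if $Q\ge2\tau$. Plane-wave backgrounds show that $2\sqrt2$ cannot be lowered. For the inverse problem, one solution determines the four coefficients if and only if it is neither zero nor a plane wave, and the loss then controls the coefficient error.

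## 1. Introduction

Physics-informed neural networks (PINNs) [2] approximate the solution of a differential equation by minimizing its residual. XPINNs [3] use one network on each subdomain and couple the networks through interface conditions. In both methods the observable quantity is the loss, so one needs to know how large the error can be when the loss is small.

Mishra and Molinaro [4] reduced this question to stability estimates for the equation. Their approach was applied to dispersive equations in [5] and to XPINNs for the Navier–Stokes equations in [6]. These arguments use Gronwall's inequality, and their constants involve norms of the trained network. The bounds for Schrödinger and generalized KdV equations in [7, 8] assume a small residual and a priori bounds on the approximation. The residual–error equivalence of [9] holds in a neighbourhood of the solution. Rigorous evaluation of residuals is treated in [10, 11].

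Integrable equations are common test problems for these methods. The MT model [12, 13] in characteristic coordinates is

$$
iu_x+v+u|v|^2=0,\qquad iv_t+u+v|u|^2=0. \tag{1}
$$

Its Cauchy problem is globally well posed in $L^2$ [14]. Stability estimates in $L^2$ were obtained from interaction functionals in [15], and orbital stability of one soliton was proved in [16]. For potentials without eigenvalues or resonances, Lipschitz estimates follow from inverse scattering [17]. Modulational instability of plane waves and the associated rogue waves are studied in [18].

The closest work is that of Chen, Song, Zhou and Yan [1]. They widened the interface lines of XPINNs into zones, on which values, residuals and gradients are matched. They learned several families of localized waves of (1) and recovered the coefficients of the model from noisy data. Their evidence is numerical, and we know of no earlier error bound for their method.

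In this paper we obtain three results.

1. Theorem 1 bounds the error by the loss, with no hypothesis on the networks or on the size of the loss.
2. Theorem 2 shows that the exponent in this bound is asymptotically exact at large charge.
3. Theorem 3 characterizes the solutions that determine the coefficients, and proves stability of their recovery.

The gain over a direct Gronwall argument is in the exponent. On a square of side $\tau$ with a plane-wave background of large amplitude $A$, Gronwall's inequality gives an exponent of order $A^2\tau$. We obtain $4A\tau$, which is correct to leading order. For bright multi-solitons it gives an exponent of order $\tau$, and we obtain $O(\sqrt\tau)$.

The proof represents the linearized flow through the Lax pair. The representation is an infinitesimal form of the factorization behind Krichever's nonlinear d'Alembert formula [19], and is related to the squared eigenfunctions of Kaup and Lakoba [20]. The main new step is a bound for the transfer matrix, on a suitable circle of spectral parameters, in terms of the charge and the area alone. The Alekseev–Gröbner formula [21] then passes from exact solutions to networks.

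Section 2 treats the forward problem and Section 3 the inverse problem. Section 4 discusses the scope of the results.

## 2. Error bounds for data-driven localized waves of the MT model

We consider (1) on $\Omega=[0,L]\times[0,T]$ with continuous data

$$
u(0,t)=u_b(t),\qquad v(x,0)=v_0(x). \tag{2}
$$

These are two of the six traces prescribed in [1]. We write $\|\cdot\|$ for the $L^2$ norm of a function and the operator norm of a matrix, and put

$$
\tau=\sqrt{LT},\qquad Q=\|u_b\|^2+\|v_0\|^2 .
$$

A pair $(u,v)$ is *admissible* if $u,v,u_x,v_t$ are continuous.

Problem (1)–(2) is an ordinary differential equation in $C[0,L]$. For $w\in C[0,L]$, let $\mathcal U(t,w)$ solve the linear equation $u_x=iw+i|w|^2u$ with $u(0)=u_b(t)$. Then

$$
|\mathcal U(t,w)|\le |u_b(t)|+\sqrt L\,\|w\|, \tag{3}
$$

and (1) becomes $v_t=\mathcal F(t,v):=i\,\mathcal U+i|\mathcal U|^2v$. The map $\mathcal F$ and its real derivative in $v$ are continuous and bounded on bounded sets. Since $\partial_t|v|\le|u|$, (3) excludes blow-up. Hence there is a unique admissible solution, and the flow $S_{t,s}:v(\cdot,s)\mapsto v(\cdot,t)$ is $C^1$.

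Solutions satisfy $(|u|^2)_x+(|v|^2)_t=0$. Define the *charge* of a horizontal segment as $\int|v|^2dx$ and that of a vertical segment as $\int|u|^2dt$. The bottom and left sides of any rectangle together carry the same charge as its top and right sides. Applying this to $[0,x]\times[0,t]$ and to $[y,x]\times[0,t]$ gives:

**(C)** Every horizontal or vertical segment in $\Omega$ has charge at most $Q$. The four sides of a rectangle $[y,x]\times[0,t]\subset\Omega$ have total charge at most $2Q$.

### 2.1. Methodology

#### 2.1.1. Physics-informed neural networks

The residuals of an approximation $(\hat u,\hat v)$ are

$$
f_u=i\hat u_x+\hat v+\hat u|\hat v|^2,\qquad f_v=i\hat v_t+\hat u+\hat v|\hat u|^2 .
$$

We measure its error by

$$
\mathrm{Err}=\sup_t\|\hat v(\cdot,t)-v(\cdot,t)\|_{L^2(0,L)}+\Big\|\sup_x|\hat u-u|\Big\|_{L^2(0,T)} .
$$

In particular $\|\hat u-u\|\le\sqrt L\,\mathrm{Err}$ and $\|\hat v-v\|\le\sqrt T\,\mathrm{Err}$ in $L^2(\Omega)$.

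Networks with one hidden tanh layer are dense in $C^1$ on compact sets [22]. After extension and mollification, it follows that they approximate any admissible pair uniformly, together with $u_x$ and $v_t$.

#### 2.1.2. Extended physics-informed neural networks with interface zones

Let $0=t_0<\dots<t_N=T$. As in [1], the $k$-th interface zone is

$$
Z_k=[0,L]\times[t_k-\epsilon_k^-,\,t_k+\epsilon_k^+],\qquad h_k=\epsilon_k^-+\epsilon_k^+ .
$$

The $k$-th network $(\hat u_k,\hat v_k)$ may be any admissible pair on the $k$-th subdomain and its adjacent zones. The stitched output $(\hat u,\hat v)$ equals it for $t_k\le t<t_{k+1}$, and also at $t=T$ when $k=N-1$. Residuals are computed on each subdomain separately.

Put $d_k=\hat v_k-\hat v_{k-1}$ and $J_k=\|d_k(\cdot,t_k)\|$. Define

$$
\Gamma_k=\frac2{h_k}\iint_{Z_k}\big(|d_k|^2+\omega_k|\partial_td_k|^2\big),\qquad
\omega_k=\frac{(\epsilon_k^-)^3+(\epsilon_k^+)^3}{3h_k},
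$$

with $\Gamma_k=J_k^2$ if $h_k=0$. The loss is

$$
\mathcal L=\|\hat u(0,\cdot)-u_b\|^2+\|\hat v(\cdot,0)-v_0\|^2+L\|f_u\|^2+T\|f_v\|^2+(N-1)\sum_{k=1}^{N-1}\Gamma_k. \tag{4}
$$

Up to weights, each term of (4) occurs in the continuous version of the loss in [1]. Upper bounds in terms of $\mathcal L$ therefore apply to that loss too.

The zone term controls the jump. For fixed $x$, the difference between $d_k(x,t_k)$ and the mean of $d_k(x,\cdot)$ over the zone is

$$
\frac1{h_k}\int_{t_k-\epsilon_k^-}^{t_k}(t-t_k+\epsilon_k^-)\,\partial_td_k\,dt-\frac1{h_k}\int_{t_k}^{t_k+\epsilon_k^+}(t_k+\epsilon_k^+-t)\,\partial_td_k\,dt .
$$

The kernel has squared norm $\omega_k/h_k$, so $J_k^2\le\Gamma_k$. By the Cauchy–Schwarz inequality,

$$
\|\hat u(0,\cdot)-u_b\|+\|\hat v(\cdot,0)-v_0\|+\sqrt L\|f_u\|+\sqrt T\|f_v\|+\sum_kJ_k\ \le\ \eta:=\sqrt{5\mathcal L}. \tag{5}
$$

### 2.2. Main estimates

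Define

$$
\Lambda_+(Q,\tau)=\begin{cases}2\sqrt{2Q\tau},&Q\ge2\tau,\\ \min\{Q+2\tau,\ 5\sqrt{(Q+1)\tau}\},&Q<2\tau,\end{cases}
\qquad
\Lambda_-(Q,\tau)=\begin{cases}2\sqrt{2Q\tau-4\tau^2},&Q\ge4\tau,\\ Q,&Q<4\tau.\end{cases}
$$

The function $\Lambda_+$ is continuous, nondecreasing in both variables, and at most $5\sqrt{(Q+1)\tau}$.

**Theorem 1.** *For all data, partitions, zones and networks,*

$$
\mathrm{Err}\le4(1+\tau)^3(1+2\hat Q)^3\,e^{\Lambda_+(\hat Q,\tau)}\sqrt{5\mathcal L},\qquad \hat Q=\big(\sqrt Q+2\sqrt{5\mathcal L}\big)^2 .
$$

The right side depends only on $Q$, $\tau$ and the loss. By Section 2.1.1, the infimum of $\mathcal L$ over tanh networks is zero. Every minimizing sequence therefore converges to the solution.

Let $\mathcal A(Q,\tau)$ be the supremum of $\limsup_{\mathcal L\to0}\mathrm{Err}/\sqrt{\mathcal L}$ over rectangles with $\sqrt{LT}\le\tau$ and data of charge at most $Q$. The upper limit is taken over tanh networks. Let $\mathcal L^\partial$ be $\mathcal L$ plus the squared $L^2$ errors of both components on the left, right and bottom sides. Thus $\mathcal L^\partial$ uses all the data of [1].

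**Theorem 2.** *(a) For all $Q,\tau>0$,*

$$
\frac{e^{\Lambda_-(Q,\tau)}-8-8\tau}{16\tau(Q+\tau)}\ \le\ \mathcal A(Q,\tau)\ \le\ 4\sqrt5\,(1+\tau)^3(1+2Q)^3e^{\Lambda_+(Q,\tau)} .
$$

*In particular, for fixed $\tau$,*

$$
\log\mathcal A(Q,\tau)=2\sqrt{2Q\tau}+O(\log Q)\qquad(Q\to\infty).
$$

*Also, $\log\mathcal A\asymp\sqrt{Q\tau}$ as $\tau\to\infty$ with $Q/\tau$ bounded below.*

*(b) There are constants $\kappa,c>0$ such that, for all large $T$, a plane wave on $[0,\kappa T]\times[0,T]$ with $Q\asymp\tau\asymp T$ satisfies*

$$
\limsup_{\mathcal L^\partial\to0}\ \mathrm{Err}/\sqrt{\mathcal L^\partial}\ \ge\ e^{c\sqrt{Q\tau}} .
$$

For a bright multi-soliton, $Q$ is bounded by its total charge on every rectangle, so $\Lambda_+=O(\sqrt\tau)$. Dark solitons, breathers and rogue waves have a nonzero background, and $Q\asymp\tau$ on large squares. Part (b) shows that in this regime the extra boundary data do not remove the exponential factor in general.

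### 2.3. Growth of the transfer matrix

Let $\sigma_3=\mathrm{diag}(1,-1)$ and $R(w)=\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix}$. We use the Lax pair [13] in the form

$$
\phi_x=U\phi,\quad U=\tfrac i2(|v|^2-\zeta^2)\sigma_3+\zeta R(v),\qquad
\phi_t=V\phi,\quad V=\tfrac i2(|u|^2-\zeta^{-2})\sigma_3+\zeta^{-1}R(u).
$$

Substitution of (1) gives $U_t-V_x+[U,V]=0$. Hence the transfer matrix between two points does not depend on the path. It has determinant one and is holomorphic in $\zeta\ne0$.

**Lemma 1.** *Let $M_y(\zeta)$ be the transfer matrix from $(y,0)$ to $(x,t)$, where $y<x$ and $t>0$. If $|\zeta|^4=t/(x-y)$, then $\|M_y(\zeta)\|^2\le e^{\Lambda_+(Q,\tau)}$.*

*Proof.* For $a>0$, the scaling

$$
(x,t,u,v,\zeta)\mapsto(ax,\ t/a,\ a^{1/2}u,\ a^{-1/2}v,\ a^{-1/2}\zeta)
$$

preserves (1), charges, areas and transfer matrices. Since $\Lambda_+$ is monotone, we may assume that the two points are $(0,0)$ and $(\tau,\tau)$, and that $\zeta=c+is$ with $c^2+s^2=1$.

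For a nonzero solution $\phi$ of the Lax pair, put

$$
F=\log|\phi|^2,\qquad n=\frac{|\phi_1|^2-|\phi_2|^2}{|\phi|^2},\qquad w=\frac{2\bar\phi_1\phi_2}{|\phi|^2},
$$

so that $n^2+|w|^2=1$. We must bound $\Delta F=F(\tau,\tau)-F(0,0)$. Differentiation gives

$$
\begin{aligned}
F_x&=2csn-2s\,\mathrm{Im}(vw),& n_x&=2cs|w|^2+2c\,\mathrm{Re}(vw)+2sn\,\mathrm{Im}(vw),\\
F_t&=-2csn+2s\,\mathrm{Im}(uw),& n_t&=-2cs|w|^2+2c\,\mathrm{Re}(uw)-2sn\,\mathrm{Im}(uw).
\end{aligned} \tag{6}
$$

*Step 1: paths along the sides.* By (6), $|F_x|\le2|s|\sqrt{c^2+|v|^2}$ and $|F_t|\le2|s|\sqrt{c^2+|u|^2}$. Along a path of horizontal and vertical segments with length $l$ and charge $q$, the function $F$ therefore changes by at most

$$
2|s|\sqrt{l(c^2l+q)}. \tag{7}
$$

By (C), one of the two paths from $(0,0)$ to $(\tau,\tau)$ along the sides of the square has charge at most $Q$. Hence

$$
\Delta F\le2|s|\sqrt{2\tau(2\tau c^2+Q)}. \tag{8}
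$$

The maximum of the right side over $s^2\in[0,1]$ is $2\sqrt{2Q\tau}$ if $Q\ge2\tau$, and $Q+2\tau$ otherwise.

It remains to prove $\Delta F\le5\sqrt{(Q+1)\tau}$. If $2\tau c^2<Q+1$, this follows from (8). Assume from now on that $2\tau c^2\ge Q+1$.

*Step 2: a pointwise inequality.* Put $\mu=s\,\mathrm{sgn}\,c$. By (6),

$$
\begin{aligned}
F_x+F_t-\mu(n_x-n_t)={}&-4|c|s^2|w|^2-2\mu c\,\mathrm{Re}((v-u)w)\\
&-2s(1+\mu n)\,\mathrm{Im}(vw)+2s(1-\mu n)\,\mathrm{Im}(uw).
\end{aligned}
$$

The squares of the coefficients of the real and imaginary parts of $vw$ and $uw$ add up to $8s^2(1+c^2+s^2n^2)\le16s^2$. Thus

$$
F_x+F_t-\mu(n_x-n_t)\le-4|c|s^2|w|^2+4|s||w|\sqrt{|u|^2+|v|^2}\le\frac{|u|^2+|v|^2}{|c|}. \tag{9}
$$

*Step 3: averaging over diagonal paths.* Let $\ell=\sqrt{2(Q+1)\tau}/|c|$, so that $\ell\le2\tau$. For $|r|\le\ell/2$, join $(0,0)$ to $(\tau,\tau)$ by the part of the line $x-t=r$ inside the square and two boundary segments of length $|r|$. We average $\Delta F$ over $r$.

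Let $\mathcal B$ be the part of the square with $|x-t|\le\ell/2$. The diagonal parts contribute $\ell^{-1}\iint_{\mathcal B}(F_x+F_t)$. By (C), $\iint_{\mathcal B}(|u|^2+|v|^2)\le2Q\tau$. Integrating along the lines $x+t=\mathrm{const}$ and using $|n|\le1$ gives $|\iint_{\mathcal B}(n_x-n_t)|\le4\tau$. By (9) and $2|sc|\le1$, the diagonal contribution is at most

$$
\frac1\ell\Big(\frac{2Q\tau}{|c|}+4|s|\tau\Big)\le\frac{2(Q+1)\tau}{|c|\ell}=\sqrt{2(Q+1)\tau}.
$$

By (7) and (C), the two boundary segments contribute at most $4\sqrt{c^2r^2+Q|r|}$. The mean of this quantity is at most

$$
4\sqrt{c^2\ell^2/12+Q\ell/4}\le4\sqrt{\tfrac23(Q+1)\tau}.
$$

Finally, $\sqrt2+4\sqrt{2/3}<5$. ∎

### 2.4. The linearized flow

**Lemma 2.** *Let $0\le s\le t\le T$ and $w,h\in C[0,L]$. If $\|w\|^2+\int_s^T|u_b|^2\le Q$, then*

$$
\|DS_{t,s}(w)h\|\le K(Q,\tau)\|h\|,\qquad K(Q,\tau)=1+Q+\big(\sqrt Q+\sqrt{2\tau}\big)^2e^{\Lambda_+(Q,\tau)} .
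$$

*Proof.* By time translation and monotonicity of $K$, take $s=0$, $t>0$ and $w=v_0$. Let $\delta$ denote the derivative with respect to $v_0$ in the direction $h$, with $u_b$ fixed.

Fix $(x,t)$. Let $X(t')$ be the transfer matrix from $(0,t')$ to $(x,t')$, and $Y(x')$ the one from $(x',0)$ to $(x',t)$. Then $X(t)Y(0)=Y(x)X(0)$ and $\delta Y(0)=0$. Differentiating this identity and applying Duhamel's formula to $\delta X(0)$ gives

$$
\delta X(t)X(t)^{-1}-\delta Y(x)Y(x)^{-1}=W(\zeta):=\int_0^xM_y\,\delta U(y,0)\,M_y^{-1}\,dy. \tag{10}
$$

Write $W=\sum_{j\in\mathbb Z}W_j\zeta^j$, and put

$$
\alpha=\int_0^x|v(y,t)|^2dy,\qquad \beta=\beta(t)=\int_0^t|u(x,t')|^2dt' .
$$

The matrix $X(t)$ is entire in $\zeta$ and equals $e^{i\alpha\sigma_3/2}$ at $\zeta=0$. The matrix $Y(x)$ is entire in $\zeta^{-1}$, with

$$
Y(x)=e^{i\beta\sigma_3/2}\big(I+\zeta^{-1}H+O(\zeta^{-2})\big),\qquad H_{12}=\int_0^te^{-i\beta(t')}u(x,t')\,dt' .
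$$

Since $(e^{-i\beta}v)_t=ie^{-i\beta}u$, we have $H_{12}=-i(e^{-i\beta}v-v_0)$. Comparing the coefficients of $\zeta^0$ and $\zeta^{-1}$ in (10),

$$
(W_0)_{11}=\tfrac i2(\delta\alpha-\delta\beta),\qquad (W_{-1})_{12}=i\big(\delta v-iv\,\delta\beta-e^{i\beta}h\big).
$$

Charge conservation gives $\delta\alpha+\delta\beta=2\,\mathrm{Re}\int_0^x\bar v_0h$. Therefore

$$
\delta v=e^{i\beta}h+iv\Big(\mathrm{Re}\int_0^x\bar v_0h\,dy+i(W_0)_{11}\Big)-i(W_{-1})_{12}. \tag{11}
$$

Now $\|\delta U(y,0)\|\le(|v_0|+|\zeta|)|h|$. Also $\|M_y^{-1}\|=\|M_y\|$, because $\det M_y=1$. Put $r(z)=(t/z)^{1/4}$ for $0<z\le L$. For each $y$, we estimate the Laurent coefficients of the integrand in (10) by Cauchy's inequality on the circle $|\zeta|=r(x-y)$. By Lemma 1,

$$
\|W_{-j}\|\le e^{\Lambda_+}\int_0^xr(x-y)^j\big(|v_0(y)|+r(x-y)\big)|h(y)|\,dy,\qquad j=0,1 .
$$

We have $\int_0^Lr^2\le2\tau$. The Cauchy–Schwarz and Young inequalities give

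$$
\sup_x\|W_0\|\le e^{\Lambda_+}(\sqrt Q+\sqrt{2\tau})\|h\|,\qquad
\|(W_{-1})_{12}\|_{L^2_x}\le e^{\Lambda_+}(\sqrt{2Q\tau}+2\tau)\|h\| .
$$

Insert these bounds in (11) and use $\|v(\cdot,t)\|^2\le Q$. ∎

Lemma 2 holds at every point of a ball of data. This is why no smallness assumption on the loss is needed below.

### 2.5. Error of the stitched solution: proof of Theorem 1

Write $\hat v(t)=\hat v(\cdot,t)$ and $B=(1+\tau)(1+2\hat Q)$. Let $\eta_0$ be the sum of the first two terms on the left of (5), and $\eta_1$ the sum of the others.

*Step 1: the charge of the network.* On each subdomain,

$$
(|\hat u|^2)_x+(|\hat v|^2)_t=2\,\mathrm{Im}(\bar{\hat u}f_u+\bar{\hat v}f_v).
$$

Define

$$
m^2=\sup_{x,t}\Big(\int_0^x|\hat v(y,t)|^2dy+\int_0^t|\hat u(x,t')|^2dt'\Big),\qquad m_0^2=\|\hat v(0)\|^2+\|\hat u(0,\cdot)\|^2 .
$$

Integrate the identity over $[0,x]\times[0,t]$. The residuals contribute at most $2m(\sqrt L\|f_u\|+\sqrt T\|f_v\|)$, and the $k$-th interface at most $2mJ_k$. Hence $m^2\le m_0^2+2m\eta_1$, and so $m\le m_0+2\eta_1$. The same integration with $x=L$ gives

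$$
\|\hat v(t)\|^2+\int_t^T|\hat u(0,t')|^2dt'\le m_0^2+2m\eta_1\le(m_0+2\eta_1)^2 .
$$

Use $m_0\le\sqrt Q+\eta_0$, and replace $\hat u(0,\cdot)$ by $u_b$ using the triangle inequality. We obtain

$$
\|\hat v(t)\|^2+\int_t^T|u_b|^2\le(\sqrt Q+2\eta)^2=\hat Q. \tag{12}
$$

This also holds for the left limits at the interfaces.

*Step 2: the defect in the evolution equation.* Let $\tilde u=\mathcal U(t,\hat v(t))$. Since $(\hat u-\tilde u)_x=i|\hat v|^2(\hat u-\tilde u)-if_u$,

$$
|\hat u-\tilde u|\le\varrho(t):=|\hat u(0,t)-u_b(t)|+\int_0^L|f_u|\,dx,\qquad \|\varrho\|\le\|\hat u(0,\cdot)-u_b\|+\sqrt L\|f_u\| .
$$

The defect is

$$
\mathcal D(t)=\hat v_t-\mathcal F(t,\hat v)=-if_v+i(\hat u-\tilde u)+i(|\hat u|^2-|\tilde u|^2)\hat v .
$$

By (3) and (12), $\|\sup_x|\tilde u|\|\le\sqrt Q+\tau\sqrt{\hat Q}$. Therefore

$$
\begin{aligned}
\int_0^T\|\mathcal D(t)\|\,dt&\le\sqrt T\|f_v\|+\|\varrho\|\Big(\tau+\sqrt{\hat Q}\big(2\sqrt Q+\eta+2\tau\sqrt{\hat Q}\big)\Big)\\
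&\le\sqrt T\|f_v\|+(B-1)\|\varrho\| .
\end{aligned}
$$

*Step 3: propagation.* Fix $t$. On each subdomain,

$$
\frac d{ds}S_{t,s}(\hat v(s))=DS_{t,s}(\hat v(s))\,\mathcal D(s).
$$

By (12), Lemma 2 applies with $K=K(\hat Q,\tau)$. The ball in Lemma 2 is convex, so the jump of $S_{t,s}(\hat v(s))$ at $s=t_k$ has norm at most $KJ_k$. The initial mismatch is treated in the same way. Summing,

$$
\sup_t\|\hat v(t)-v(t)\|\le K\Big(\|\hat v(0)-v_0\|+\sum_kJ_k+\int_0^T\|\mathcal D\|\,dt\Big)\le KB\eta. \tag{13}
$$

Each defect is propagated once by the exact flow, so no factor is lost at the interfaces.

*Step 4: the other component.* We have

$$
(\hat u-u)_x=i|\hat v|^2(\hat u-u)+i(\hat v-v)+i(|\hat v|^2-|v|^2)u-if_u .
$$

Hence

$$
\sup_x|\hat u-u|\le\varrho(t)+\|\hat v(t)-v(t)\|\Big(\sqrt L+2\sqrt{\hat Q}\,\sup_x|u|\Big).
$$

By (3), $\|\sup_x|u|\|\le(1+\tau)\sqrt Q$. With (13), this gives $\mathrm{Err}\le\eta+KB^2\eta$. Finally,

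$$
K\le(1+3\hat Q+4\tau)e^{\Lambda_+}\le(4B-3)e^{\Lambda_+},
$$

so $\mathrm{Err}\le4B^3e^{\Lambda_+(\hat Q,\tau)}\eta$. ∎

**Remark (the gradient condition).** The proof does not use the residual matching of [1], nor any matching of $\hat u$. The gradient term, however, cannot also be dropped from (4) when $\epsilon_k^\pm>0$.

To see this, take $N=2$ and zero data. Let $(u^*,v^*)$ be a nonzero solution with $u^*(0,\cdot)=0$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. As the two networks take

$$
\theta\Big(\frac{t-t_1}{\varepsilon}\Big)(u^*,v^*)\qquad\text{and}\qquad\theta\Big(1+\frac{t-t_1}{\varepsilon}\Big)(u^*,v^*).
$$

Without the gradient term the loss is $O(\varepsilon)$, while the error is a fixed positive number.

For the bright two-soliton experiment of [1], $(\epsilon_k^-,\epsilon_k^+)=(0.025,0.015)$. Our weight is then $\omega_k\approx1.6\times10^{-4}$, which is of the same order as the gradient weight $10^{-4}$ recommended there.

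### 2.6. Plane-wave backgrounds: proof of Theorem 2

The upper bound in (a) follows from Theorem 1 and the continuity of $\Lambda_+$. For the lower bounds we perturb the solution

$$
u=Ae^{i\varphi},\qquad v=-Ae^{i\varphi},\qquad \varphi=(A^2-1)(x+t),\qquad A>0 .
$$

The pair $\hat u=u(1+\varepsilon\xi)$, $\hat v=v(1+\varepsilon\chi)$ has residuals $O(\varepsilon^2)$ if

$$
\xi_x=i(\xi-\chi)+2iA^2\,\mathrm{Re}\,\chi,\qquad \chi_t=i(\chi-\xi)+2iA^2\,\mathrm{Re}\,\xi. \tag{14}
$$

We impose $\xi(0,t)=1$ and $\chi(x,0)=0$. Picard iteration gives a smooth solution on $x,t\ge0$ of at most exponential growth. By (14),

$$
|\xi|\le1+(1+2A^2)\int_0^x|\chi|\,dy,\qquad |\chi|\le(1+2A^2)\int_0^t|\xi|\,dt'. \tag{15}
$$

On a given rectangle, approximate $(\hat u,\hat v)$ within $\varepsilon^2$ in $C^1$ by a tanh network, and use this network on every subdomain. All interface terms vanish, and

$$
\mathrm{Err}=\varepsilon A\,\mathcal N+O(\varepsilon^2),\qquad \mathcal N=\sup_t\|\chi\|+\big\|\sup_x|\xi|\big\| .
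$$

*Growth along the lines $x+t=z$.* Write $\xi=\xi_1+i\xi_2$, $\chi=\chi_1+i\chi_2$, $\Delta=\xi_2-\chi_2$ and $b=2A^2-1$. Then (14) reads

$$
\partial_x\xi_1=-\Delta,\qquad\partial_t\chi_1=\Delta,\qquad\partial_x\xi_2=\xi_1+b\chi_1,\qquad\partial_t\chi_2=\chi_1+b\xi_1. \tag{16}
$$

Take the Laplace transform in both variables and solve the resulting linear system. For $\mathrm{Re}\,p$ and $\mathrm{Re}\,q$ large,

$$
\int_0^\infty\!\!\int_0^\infty e^{-px-qt}\Delta\,dx\,dt=\frac{q-bp}{p^2q^2+p^2+q^2-2bpq}. \tag{17}
$$

For $p=s+ik$ and $q=s-ik$ with $k$ real, (17) is the Laplace transform, in the variable $s$, of

$$
I(z)=\int_0^z\Delta(x,z-x)\,e^{-ik(2x-z)}dx .
$$

If $A^2\ge2$, take $k=0$ and $\gamma=2\sqrt{A^2-1}$. Then $I(z)=\frac12(1-\cosh\gamma z)$.

If $A^2<2$, take $k=A\sqrt{2-A^2}$, $\gamma=A^2$ and $\nu=\sqrt{4-A^4}$. The denominator in (17) becomes $(s^2-\gamma^2)(s^2+\nu^2)$, and

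$$
I(z)=\frac{1-A^2}{2}(\cosh\gamma z-\cos\nu z)-\frac{ik}2\Big(\sinh\gamma z-\frac{A^2}{\nu}\sin\nu z\Big).
$$

Here $|1-A^2\pm ik|=1$ and $kA^2/\nu\le\sqrt2$.

In both cases $|I(z)|\ge\frac14e^{\gamma z}-2$. So there is a point $(x_*,t_*)$ with $x_*,t_*>0$ and $x_*+t_*=z$ at which

$$
|\xi|+|\chi|\ge\frac{e^{\gamma z}-8}{4z}.
$$

By (15), on every rectangle $[0,L]\times[0,T]$ containing this point,

$$
\mathcal N\ge\frac{1}{(1+2A^2)\sqrt z}\Big(\frac{e^{\gamma z}-8}{4z}-1\Big). \tag{18}
$$

*Proof of (a).* Take $z=2\tau$ and $A^2=Q/(2\tau)$, so that $\gamma z=\Lambda_-(Q,\tau)$. The rectangle $[0,x_*]\times[0,t_*]$ has $\sqrt{x_*t_*}\le\tau$ and incoming charge $A^2z=Q$. On it, $\sqrt{\mathcal L}=\varepsilon A\sqrt{t_*}+O(\varepsilon^2)$. Letting $\varepsilon\to0$ gives $\mathcal A\ge\mathcal N/\sqrt z$, and (18) is then the stated lower bound. The two asymptotic statements follow from the formulas for $\Lambda_\pm$.

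*Proof of (b).* Take $A=\frac12$, so that $b=-\frac12$, and let $L=\kappa T$ with $\kappa\ge1$. For large $T$, (18) with $z=T$ gives $\mathcal N\ge c_1T^{-3/2}e^{T/4}$. We show that the perturbation is much smaller on the three sides.

Transform (16) in $t$ alone and eliminate $\chi$. This gives

$$
\begin{pmatrix}\xi_1\\ \xi_2\end{pmatrix}(L,t)=\frac1{2\pi i}\oint e^{qt}e^{L\,G(q)}\begin{pmatrix}1\\0\end{pmatrix}\frac{dq}q,\qquad
G(q)=\frac1{q^2+1}\begin{pmatrix}bq&-q^2\\q^2+1-b^2&bq\end{pmatrix},
$$

where the contour is any large circle. Near $q=\infty$ the eigenvalues of $G$ are

$$
p_\pm(q)=\pm i-\frac1{2(q-q_\pm)}+O(q^{-3}),\qquad q_\pm=\pm\tfrac54i .
$$

They are distinct there, so the spectral projections are holomorphic and bounded.

Split the integral according to the two projections. For $0<t\le T$ and $\kappa$ large, use the circle $|q-q_\pm|=r$ in the corresponding part, where $r=\sqrt{L/(2t)}\ge\sqrt{\kappa/2}$. On this circle $(q-q_\pm)t-L/(2(q-q_\pm))$ is purely imaginary. Hence

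$$
\mathrm{Re}(qt+Lp_\pm)=O(L/r^3)=O(T/\sqrt\kappa).
$$

Fix $\kappa$ so large that this is at most $T/8$. Then $|\xi(L,t)|\le Ce^{T/8}$, and $|\chi(L,t)|\le CTe^{T/8}$ by (15).

On the left side, $\xi=1$ and $|\chi|\le\frac32T$. On the bottom side, $\chi=0$ and $|\xi|=1$. Thus $\sqrt{\mathcal L^\partial}\le C\varepsilon T^{3/2}e^{T/8}+O(\varepsilon^2)$, and the upper limit in (b) is at least $c_2T^{-3}e^{T/8}$. Since $Q=(\kappa+1)T/4$ and $\tau=\sqrt\kappa\,T$, the claim follows. ∎

## 3. Data-driven parameter discovery in the MT model

Following [1], we seek real coefficients $\lambda=(\lambda_1,\dots,\lambda_4)$ from the residuals

$$
f_u^\lambda=i\hat u_x+\lambda_1\hat v+\lambda_2\hat u|\hat v|^2,\qquad f_v^\lambda=i\hat v_t+\lambda_3\hat u+\lambda_4\hat v|\hat u|^2 .
$$

The true value is $\mathbf 1=(1,1,1,1)$. A *plane wave* is a solution $(\rho_1e^{i\varphi},\rho_2e^{i\varphi})$ with real nonzero constants $\rho_1,\rho_2$ and a real affine function $\varphi$.

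**Theorem 3.** *Let $(u,v)$ be an admissible solution of (1) on $\Omega$.*

*(a) If it is zero or a plane wave, its residuals vanish for a family of $\lambda$ of dimension at least two.*

*(b) Otherwise there are $C,\delta_0>0$, depending only on $(u,v)$ and $\Omega$, with the following property. For every $\lambda\in\mathbb R^4$ and every admissible pair with $\delta:=\|\hat u-u\|+\|\hat v-v\|\le\delta_0$,*

$$
|\lambda-\mathbf 1|\le C\big(\delta+\|f_u^\lambda\|+\|f_v^\lambda\|\big).
$$

*Proof.* (a) The zero solution fits every $\lambda$. For a plane wave put $a=\rho_1\rho_2$. Then $u|v|^2=av$ and $v|u|^2=au$, so the residuals vanish whenever $\lambda_1+a\lambda_2=\lambda_3+a\lambda_4=1+a$.

(b) We first show that $v$ and $u|v|^2$ are linearly independent over $\mathbb R$. Suppose not. Then $u\bar v$ equals a real constant $a$ on the set where $v\neq0$, and it vanishes elsewhere. By continuity it is a real constant on $\Omega$. There are two cases.

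- If $u\bar v=0$, then $u=0$ on the open set $\{v\ne0\}$. The first equation in (1) forces this set to be empty, and the second then gives $u=0$.
- If $u\bar v=a\ne0$, then $(|u|^2)_x=2\,\mathrm{Im}(u\bar v)=0$, and likewise $(|v|^2)_t=0$. Since $|u||v|=|a|$, both moduli are constant. Thus $v$ is a constant real multiple of $u$, and (1) shows that the phase is affine.

Both cases are excluded. Hence there are $\psi_1,\psi_2\in C_c^\infty(\mathrm{int}\,\Omega)$ dual to $v$ and $u|v|^2$ for the pairing $\mathrm{Re}\iint f\bar\psi$.

The $L^2$ misfit does not control the cubic term of a network. We therefore truncate $\hat u$, as in the theory of renormalized solutions [23]. Let $g:\mathbb C\to\mathbb C$ be smooth and compactly supported, with $g(z)=z$ for $|z|\le\|u\|_\infty+1$. Let $Dg$ be its real differential, and put

$$
G_1=-iDg(\hat u)[i\hat v],\qquad G_2=-i|\hat v|^2Dg(\hat u)[i\hat u].
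$$

The chain rule gives

$$
i\partial_xg(\hat u)+\lambda_1G_1+\lambda_2G_2=iDg(\hat u)[-if_u^\lambda]. \tag{19}
$$

The maps $g$, $Dg$ and $z\mapsto Dg(z)[iz]$ are bounded and Lipschitz. For $\delta\le1$ we also have $\||\hat v|^2-|v|^2\|_{L^1}\le C\delta$. Therefore

$$
\|g(\hat u)-u\|_{L^1}+\|G_1-v\|_{L^1}+\|G_2-u|v|^2\|_{L^1}\le C\delta .
$$

Subtract the first equation of (1) from (19), pair with $\psi_j$, and integrate by parts. This gives

$$
|\lambda_j-1|\le C\big((1+|\lambda_1|+|\lambda_2|)\delta+\|f_u^\lambda\|\big),\qquad j=1,2 .
$$

For small $\delta_0$, the terms involving $\lambda_1,\lambda_2$ on the right are absorbed. Exchanging $(u,x)$ with $(v,t)$ gives the bound for $\lambda_3,\lambda_4$. ∎

None of the localized waves in [1] is a plane wave, so each of them determines all four coefficients. Now suppose the observations $(u^{\rm o},v^{\rm o})$ have noise level $\varsigma=\|u^{\rm o}-u\|+\|v^{\rm o}-v\|$, and define

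$$
\mathcal L_{\rm inv}=\|f_u^\lambda\|^2+\|f_v^\lambda\|^2+\|\hat u-u^{\rm o}\|^2+\|\hat v-v^{\rm o}\|^2 .
$$

Theorem 3 gives $|\lambda-\mathbf 1|\le C(\sqrt{\mathcal L_{\rm inv}}+\varsigma)$ once both quantities are small. The infimum of $\mathcal L_{\rm inv}$ over networks and coefficients is at most $\varsigma^2$, so near-minimizers recover the coefficients with error $O(\varsigma)$.

## 4. Conclusions and discussions

For XPINNs with interface zones applied to the MT model, the loss (4) controls the error of every network. The constant does not depend on the architecture, the number of subdomains or the zone widths. On domains of fixed area, its optimal value is $\exp(2\sqrt{2Q\tau})$ up to powers of $Q$ as $Q\to\infty$. The analysis also shows which interface terms suffice and how to weight them. In the inverse problem, the zero solution and the plane waves are the only obstructions to stable recovery.

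The results have the following limits.

- They concern losses defined by integrals. Applying them to a trained network requires an upper bound for those integrals, for example by the methods of [10, 11]. We make no claim about the convergence of an optimizer, and we report no experiments.
- The constant in Theorem 1 is a worst case over all data of a given charge. It can be very pessimistic for a particular wave, including those of [1].
- For $Q\ll\tau$, the exponents $\Lambda_-$ and $\Lambda_+$ do not match.
- For the loss $\mathcal L^\partial$, we have shown that the order of the exponent is sharp along one family with $Q\asymp\tau$. We have not found its exact constant.
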